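\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\eps}{\varepsilon}
\title{Log-normal large deviations of the error of the Euler--Maruyama method and its optimality among adaptive methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the probability of a large Euler--Maruyama error for stochastic differential equations in any dimension. The coefficients are $C_b^3$, the noise is elliptic or bracket generating, and the diffusion coefficient is periodic or has a derivative that vanishes at infinity. Let $\Lambda$ be the largest exponential rate, per unit length of control, at which the diffusion vector fields can stretch a tangent vector. Suppose that $\Lambda>0$, which is generic for elliptic noise in dimension at least two. We prove that the error of the method with $n$ steps exceeds $\delta$ with probability
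\[
\exp\Bigl\{-(1+o(1))\frac{\log^2(\sqrt n\,\delta)}{2\Lambda^2}\Bigr\},
\]
uniformly for $n^{-1/2}\ll\delta\le\delta_0$. The speed at a fixed level is therefore $(\log n)^2$, in contrast with the speed $n$ known for scalar equations. The same formula, with the same constant, holds for the best method that uses $n$ adaptively chosen linear measurements of the Brownian path. We deduce full large deviation principles for the error and the cost of strong approximation at high confidence.
\end{abstract}
\medskip
\noindent\textbf{Keywords:} Euler--Maruyama scheme, large deviations, log-normal tails, adaptive methods, L\'evy area, joint spectral radius.

\section{Introduction}
\subsection{Setting and background}
Let $W$ be a standard $m$-dimensional Brownian motion, and let $X$ solve the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{eq:sde}
\dd X_t=\sigma(X_t)\dd W_t+b(X_t)\dd t,\quad t\in[0,1],\qquad X_0=x_0.
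\end{equation}
With $\underline t=\lfloor nt\rfloor/n$, the Euler--Maruyama method and its error are
\begin{equation}\label{eq:em}
X^n_t=x_0+\int_0^t\sigma(X^n_{\underline s})\dd W_s+\int_0^tb(X^n_{\underline s})\dd s,\qquad U^n_t=X_t-X^n_t.
\end{equation}
The typical error has order $n^{-1/2}$. We ask how small $\PP\{|U_1^n|>\delta\}$ is when $\delta\gg n^{-1/2}$, and whether another method with the same budget can make this probability smaller.

We regard the columns $\sigma_1,\dots,\sigma_m$ of $\sigma$ as vector fields, with bracket $[V,V']=DV'\,V-DV\,V'$. The following assumption is in force throughout.

\begin{assumption}[Regular and controllable coefficients]\label{ass:reg}
The functions $\sigma,b$ belong to $C_b^3$. Either $\sigma(x)$ has rank $d$ for every $x$, or $\sigma$ is $C^\infty$ and the fields $\sigma_i$, together with their iterated brackets, span $\R^d$ at every point.
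\end{assumption}

Let $\LL=\{k\in\R^d:\sigma(\cdot+k)=\sigma\}$ be the group of periods of $\sigma$, which may be trivial. The next assumption is used only to show that the constants in our upper and lower bounds agree.

\begin{assumption}[Periodic or asymptotically flat noise]\label{ass:rec}
For every $\eps>0$ there is a compact set $K$ such that $\sup_{|u|\le1}|\sum_iu^iD\sigma_i(x)|\le\eps$ for $x\notin K+\LL$.
\end{assumption}
\noindent It holds if $\sigma$ is periodic with respect to a lattice, and also if $D\sigma(x)\to0$ as $|x|\to\infty$. It places no condition on $b$.

Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP} identified the limit law of $\sqrt n\,U^n$. Cl\'ement \cite{Clement} obtained pseudo-moderate deviation estimates in dimension one. For additive noise, Jourdain and Kebaier \cite{JK} bounded exponential moments of the squared error, and Chen, Chen and Hong \cite{CCH} proved a law of the iterated logarithm. The closest result to ours is that of Jin \cite{Jin}. For $d=m=1$ and uniformly elliptic $C_b^3$ coefficients, it gives a large deviation principle (LDP) for $U_1^n$ at speed $n$, with a good rate function whose only zero is the origin. Its proof begins with the Lamperti transform, which does not exist for a general system.

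Lower bounds for arbitrary methods have mostly concerned mean errors. Clark and Cameron \cite{CC} showed that the mean-square order $1/2$ cannot in general be improved using Brownian increments. Dickinson \cite{Dickinson} proved a lower bound of this order for approximating the L\'evy area from linear functionals of $W$. M\"uller-Gronbach \cite{MG} found optimal adaptive methods for scalar equations, and \cite{MGY} surveys later work. We know of no earlier sharp tail asymptotics, for the Euler--Maruyama error or for the optimal error, in the case of non-commuting noise.

\subsection{Main results and contributions}
A \emph{control} is a measurable function $u:[0,\ell]\to\R^m$ with $|u|\le1$. We call $\ell=\ell(u)\ge0$ its length. Let $\phi^u_s$ be the flow of $\dot x=\sigma(x)u_s$, and put $\phi^u=\phi^u_{\ell(u)}$. The \emph{expansion exponent} of $\sigma$ is
\begin{equation}\label{eq:Lambda}
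\Lambda=\lim_{\ell\to\infty}\frac{\log M(\ell)}{\ell},\qquad M(\ell)=\sup\bigl\{|D\phi^u(x)|:x\in\R^d,\ \ell(u)=\ell\bigr\}.
\end{equation}
The limit exists and is finite because $M$ is nondecreasing and submultiplicative. A control of positive length is a \emph{loop} at $x$ if $\phi^u(x)-x\in\LL$, and $D\phi^u(x)$ is then its \emph{matrix}. Writing $\sr$ for the spectral radius, set
\begin{equation}\label{eq:Lambda0}
\Lambda_\circ=\sup\Bigl\{\frac{\log\sr(D\phi^u(x))}{\ell(u)}:x\in\R^d,\ u\text{ is a loop at }x\Bigr\}.
\end{equation}
The zero control shows that $\Lambda_\circ\ge0$, and repeating a loop shows that $\Lambda_\circ\le\Lambda$.

A method in the class $\mathcal A_n$ observes $L_1(W),\dots,L_n(W)$, where each $L_k$ is a continuous linear functional on $C([0,1];\R^m)$ chosen as a Borel function of the earlier observations. Its output $\widehat X\in\R^d$ is any Borel function of the observations. All choices may also depend on an independent random seed. Point values, time averages, and Fourier or wavelet coefficients are all admissible measurements. The least failure probability is
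\[
\mathcal P_n(\delta)=\inf_{\widehat X\in\mathcal A_n}\PP\{|X_1-\widehat X|>\delta\}.
\]

\begin{theorem}[Main result]\label{thm:main}
There is $\delta_0>0$ with the following property. Let $P(n,\delta)$ be any one of
\[
\PP\{|U_1^n|>\delta\},\qquad \PP\Bigl\{\sup_{t\le1}|U_t^n|>\delta\Bigr\},\qquad \mathcal P_n(\delta).
\]
As $r=\sqrt n\,\delta\to\infty$, uniformly over $0<\delta\le\delta_0$, and with $1/0=\infty$,
\begin{equation}\label{eq:twosided}
-\frac1{2\Lambda_\circ^2}\le\liminf\frac{\log P(n,\delta)}{(\log r)^2}\le\limsup\frac{\log P(n,\delta)}{(\log r)^2}\le-\frac1{2\Lambda^2}.
\end{equation}
Under Assumption~\ref{ass:rec} we have $\Lambda_\circ=\Lambda$, and hence
\begin{equation}\label{eq:sharp}
\lim\frac{\log P(n,\delta)}{(\log r)^2}=-\frac1{2\Lambda^2}.
\end{equation}
\end{theorem}

Thus, under Assumption~\ref{ass:rec} and for $\Lambda>0$, all three probabilities equal
\[
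\exp\Bigl\{-(1+o(1))\frac{(\log n)^2}{8\Lambda^2}\Bigr\}
\]
at every fixed level $\delta\le\delta_0$. The constant depends neither on the drift nor on the initial point. Proposition~\ref{prop:exponents} shows that $\Lambda_\circ>0$ on an open dense set of uniformly elliptic $\sigma$ when $d\ge2$.

\begin{theorem}[Large deviation principles]\label{thm:ldp}
Let Assumption~\ref{ass:rec} hold and let $\Lambda>0$.
\begin{enumerate}
\item[(i)] The variables $\Xi_n=\log^+(\sqrt n\,|U_1^n|)/\log n$ satisfy a full LDP on $[0,\infty)$ at speed $(\log n)^2$. The rate function is good. It equals $a^2/(2\Lambda^2)$ for $a\le1/2$ and $+\infty$ for $a>1/2$.
\item[(ii)] Suppose that $\sigma$ and $b$ are periodic with respect to a lattice $\LL_0$, and that the differences $\phi^u(x)-\phi^u(y)$, over all controls $u$, are dense in $\R^d$ whenever $x-y\notin\LL_0$. Then $U_1^n$ satisfies a full LDP on $\R^d$ at speed $(\log n)^2$, with rate function
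\[
J(0)=0,\qquad J(e)=\frac1{8\Lambda^2}\quad\text{for }e\ne0.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Cost of high confidence]\label{cor:cost}
Let Assumption~\ref{ass:rec} hold and let $\Lambda>0$. The least $n$ with $\mathcal P_n(\delta)\le\alpha$ is
\[
\delta^{-2}\exp\Bigl\{(2\Lambda+o(1))\sqrt{2\log(1/\alpha)}\Bigr\}
\]
as $\alpha\downarrow0$, uniformly in $0<\delta\le\delta_0$. The Euler--Maruyama method attains this cost.
\end{corollary}

Two examples make the constant explicit. For $d=m=1$ and uniformly elliptic $\sigma$, Proposition~\ref{prop:exponents}(iii) gives $\Lambda=0$, in agreement with \cite{Jin}. For $d=1$, $m=2$ and $\sigma(x)=(\cos x,\sin x)$, it gives $\Lambda=1$. A second noise is therefore enough to lower the speed from $n$ to $(\log n)^2$.

Next let $d\ge2$, and let the columns of $\sigma$ be $e_i$, $e_i\cos x_j$ and $e_i\sin x_j$ for $1\le i,j\le d$, where $(e_i)$ is the standard basis. The Hilbert--Schmidt norm of $\sum_ku^kD\sigma_k$ is at most $|u|$, and the field $e_1\sin x_1$ expands at rate one at the origin. Hence $\Lambda=1$. The vectors $(\sigma_k(x),\sigma_k(y))$ span $\R^{2d}$ on the connected set $\{x-y\notin2\pi\mathbb Z^d\}$, so any pair in this set can be steered to any other. Theorem~\ref{thm:ldp}(ii) applies, with $J(e)=1/8$ for $e\ne0$, for every $2\pi\mathbb Z^d$-periodic drift.

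Our contributions are the following.
\begin{itemize}
\item We find the speed and the exact constant for the tail of the Euler--Maruyama error in arbitrary dimension. One formula covers all moderate deviations and small fixed levels.
\item We prove a large deviation counterpart of the Clark--Cameron theorem. Adaptive step sizes and general linear measurements cannot improve even the constant in the exponent.
\end{itemize}
The results have three limitations. When $\Lambda=0$, we show that the tail is lighter than every log-normal tail, but we do not find its speed. Without Assumption~\ref{ass:rec}, we obtain only \eqref{eq:twosided}. Finally, $n$ bounds the number of measurements on every path, not merely its mean.

\subsection{Proof strategy}
Making $W$ follow a control of length $\ell$ in unit time costs energy $\ell^2/2$, and it stretches small displacements by at most about $e^{\Lambda\ell}$. To turn $n^{-1/2}$ into $\delta$ one therefore needs $\ell\approx\Lambda^{-1}\log r$. This suggests \eqref{eq:sharp}, and the proof has four steps.

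\medskip\noindent\textbf{Step 1. An adapted norm gives the upper bound.}
We construct a smooth state-dependent norm that no control stretches at a rate much above $\Lambda$. It\^o's formula for its $p$th power, with $p$ of order $\log r$, bounds the error. The norm adapts the construction of Rota and Strang \cite{RS}. Homogeneous Lyapunov functions are a classical tool for moments of linearized flows \cite{AOP,BS}.

\medskip\noindent\textbf{Step 2. Loops attain the exponent.}
Expansion along an arbitrary trajectory need not survive a perturbation. Expansion along a loop does, because the matrix of the loop has an invariant cone. The Berger--Wang theorem \cite{BW} yields $\Lambda_\circ=\Lambda$. We also show that some bracket $[\sigma_i,\sigma_j]$ can be transported into the cone.

\medskip\noindent\textbf{Step 3. Hide a displacement from the method.}
On a short time interval we dilate those high-frequency circular components of $W$ that the method does not measure. The output is unchanged, and the law of the path changes little. Through the L\'evy area, the solution moves along $[\sigma_i,\sigma_j]$ by an almost deterministic amount $n^{-1/2}r^{-o(1)}$. Comparing two paths with the same observations is a standard device \cite{MGY}. The idea of amplifying unobserved information was used in \cite{JMY} for specially constructed equations.

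\medskip\noindent\textbf{Step 4. Amplify the displacement.}
The remaining noise follows a nearly optimal loop repeatedly until the two solutions are $2\delta$ apart. The hidden displacement depends on this future noise, because the method is adaptive. We therefore amplify a whole ball of displacements on a single event.

\medskip
\emph{Organization.} Section~\ref{sec:control} studies the controlled flows. Section~\ref{sec:proofs} proves the upper bound and deduces the main results from Theorem~\ref{thm:lower}, which is proved in Section~\ref{sec:lower}. Two stochastic estimates are proved in the appendices.

\section{Controlled flows and expanding loops}\label{sec:control}

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the $L^p(\PP)$ norm, and $B(x,D)$ for the closed ball of radius $D$. Constants $c,C>0$ may depend on the coefficients and on parameters that have been fixed. They never depend on $n$, $\delta$, $p$ or the method. Equation \eqref{eq:sde} generates a stochastic flow $\Phi_{s,t}$ of $C^2$ diffeomorphisms \cite[Chapter~4]{Kunita}. The map $\Phi_{s,t}$ is a function of the increments of $W$ on $[s,t]$.

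Controls can be concatenated, and the reversed control $s\mapsto-u_{\ell-s}$ generates $(\phi^u)^{-1}$. Each $\phi^u$ commutes with translations by $\LL$. For controls of bounded length, the first two derivatives of $\phi^u$ are uniformly bounded. Moreover, $\phi^u-\mathrm{id}$ and $D\phi^u-I$ tend to zero uniformly as $\ell(u)\to0$.

Any point can be steered to any other. The length needed is bounded on compact sets, and it tends to zero as one point approaches the other. In the elliptic case one follows a segment. In the bracket-generating case this is the Chow--Rashevskii theorem \cite[Chapter~3]{ABB}. Consequently, only loops at $x_0$ are needed in \eqref{eq:Lambda0}: travel from $x_0$ to $x$, repeat a loop at $x$ many times, and return by the reversed control. We call a loop \emph{expanding} if its matrix has spectral radius greater than one.

\begin{proposition}[The two exponents]\label{prop:exponents}\leavevmode
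\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:rec}, $\Lambda_\circ=\Lambda$.
\item[(ii)] Let $d\ge2$. In the space of uniformly elliptic $\sigma\in C_b^3$, the set $\{\Lambda_\circ>0\}$ contains an open dense set. The same holds among those $\sigma$ that are periodic for a given lattice, and among those with $D\sigma\to0$ at infinity.
\item[(iii)] Let $d=1$ and $\inf|\sigma|>0$. Then $\Lambda_\circ=\Lambda=\sup_x|\sigma'_\perp(x)|$, where $\sigma'_\perp(x)$ is the component of $\sigma'(x)\in\R^m$ orthogonal to $\sigma(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Berger--Wang theorem \cite{BW} states that, for a bounded set $\Sigma$ of matrices,
\begin{equation}\label{eq:bw}
\lim_{j\to\infty}\sup_{A\in\Sigma^j}|A|^{1/j}=\limsup_{j\to\infty}\sup_{A\in\Sigma^j}\sr(A)^{1/j},
\end{equation}
where $\Sigma^j$ consists of the products of $j$ elements. We may assume that $\Lambda>0$. Fix $\lambda\in(0,\Lambda)$ and $L\ge1$. Take $K$ from Assumption~\ref{ass:rec} with $\eps=\lambda$, and put $K'=K+\LL$. For each $y\in K'$ choose a control of length at most $\ell_K$ that steers $y$ into $x_0+\LL$, and let $P_y$ be the derivative of its flow at $y$. Here $\ell_K$ depends only on $K$, and the matrices $P_y^{\pm1}$ are bounded.

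A \emph{piece} is a controlled trajectory of length $\ell\ge L$, from $y\in K'$ to $y'\in K'$, that avoids $K'$ at all times in $(L,\ell)$. Let $\Sigma$ consist of the matrices $e^{-\lambda\ell}P_{y'}D\phi^u(y)P_y^{-1}$ of all pieces. Vectors grow at rate at most $\lambda$ outside $K'$, so $\Sigma$ is bounded.

Cut an arbitrary trajectory at its first visit to the closed set $K'$, and then successively at the first visit at least $L$ time units after the previous cut. This produces consecutive pieces and at most two end parts. The derivative along an end part of length $\ell'$ is at most $Ce^{\lambda\ell'}$. Since $e^{-\lambda\ell}M(\ell)$ is unbounded, products of elements of $\Sigma$ are unbounded. Both sides of \eqref{eq:bw} are thus at least one.

Hence some product of $j$ elements has spectral radius at least $e^{-j}$. Let $S\ge jL$ be the total length of its pieces. The product, multiplied by $e^{\lambda S}$, is the matrix of a loop at $x_0$ of length at most $S+2j\ell_K$. For $\lambda L>1$ it follows that
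\[
\Lambda_\circ\ge\frac{\lambda S-j}{S+2j\ell_K}\ge\frac{\lambda L-1}{L+2\ell_K}.
\]
Let $L\to\infty$ and then $\lambda\uparrow\Lambda$.

(ii) Let $\Gamma$ be a small circle of radius $s$ centred at the origin, and put $\sigma^+=\sigma^\top(\sigma\sigma^\top)^{-1}$. When $\Gamma$ is traversed slowly, $\sigma^+(\Gamma)\dot\Gamma$ is a loop. By Liouville's formula, its matrix $A$ satisfies
\[
\log\det A=\Upsilon(\sigma):=\oint_\Gamma\sum_i\operatorname{div}\sigma_i\,(\sigma^+\mathrm dx)^i.
\]
If $\Upsilon(\sigma)\ne0$, this loop or its reversal is expanding. The functional $\Upsilon$ is continuous, so $\{\Upsilon\ne0\}$ is open.

For density, replace $\sigma_i$ by $\sigma_i+t\psi_i(x)(|x|-s)x/|x|$, where the $\psi_i$ are smooth and supported near $\Gamma$. Periodize the perturbation in the periodic case. It vanishes on $\Gamma$, and it changes $\Upsilon$ by $t\oint_\Gamma\sum_i\psi_i(\sigma^+\mathrm dx)^i$. This integral is nonzero for suitable $\psi_i$, because $\sigma^+\dot\Gamma\ne0$.

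(iii) Along a trajectory $x_s=\phi^u_s(x)$,
\[
\frac{\mathrm d}{\mathrm ds}\log\frac{D\phi_s^u(x)}{|\sigma(x_s)|}=\sigma'_\perp(x_s)\cdot u_s.
\]
Hence $\Lambda\le\sup|\sigma'_\perp|$. If $\sigma'_\perp(x)\ne0$, the constant control $\sigma'_\perp(x)/|\sigma'_\perp(x)|$ fixes $x$, and so $\Lambda_\circ\ge|\sigma'_\perp(x)|$.
\end{proof}

For a function $f(x,v)$ on $\R^d\times(\R^d\setminus\{0\})$, let $\mathcal Xf\in\R^m$ have components
\[
\mathcal X_if=\nabla_xf\cdot\sigma_i(x)+\nabla_vf\cdot D\sigma_i(x)v.
\]

\begin{lemma}[Adapted norm]\label{lem:norm}
For every $\lambda>\Lambda$ there is a smooth $f$ such that $|\mathcal Xf|\le\lambda$,
\[
\bigl|f(x,v)-\log|v|\bigr|\le C,\qquad|\nabla_x^k\nabla_v^lf(x,v)|\le C|v|^{-l}\quad\text{for }1\le k+l\le2.
\]
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\Lambda,\lambda)$ and define
\[
\mathsf N(x,v)=\sup_ue^{-\lambda'\ell(u)}|D\phi^u(x)v|.
\]
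The control of length zero contributes $|v|$, and $M(\ell)\le e^{\lambda'\ell}$ for large $\ell$. The supremum may therefore be restricted to controls of bounded length. It follows that $\mathsf N(x,\cdot)$ is a norm, that $|v|\le\mathsf N(x,v)\le C|v|$, and that $|\mathsf N(x,v)-\mathsf N(y,v)|\le C|x-y||v|$. Thus $f_0=\log\mathsf N$ is locally Lipschitz, with $|\nabla_xf_0|\le C$ and $|\nabla_vf_0|\le C/|v|$ almost everywhere.

Concatenation gives $\mathsf N(\phi^u(x),D\phi^u(x)v)\le e^{\lambda'\ell(u)}\mathsf N(x,v)$. Apply this to constant unit controls and let their length tend to zero. We obtain $|\mathcal Xf_0|\le\lambda'$ wherever $f_0$ is differentiable.

Let $\chi$ be a smooth probability density supported in the unit ball of $\R^{2d}$. For $0<\eta<1/2$, set
\[
f(x,v)=\iint f_0(x+\eta y,v+\eta|v|w)\,\chi(y,w)\dd y\dd w.
\]
Then $f(x,sv)=f(x,v)+\log s$ for $s>0$. Moving the derivatives onto $\chi$ proves smoothness and the stated bounds at $|v|=1$, and scaling gives them for all $v$.

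If instead we differentiate $f_0$ under the integral, $\nabla_xf$ is the average of $\nabla_xf_0$, and $\nabla_vf$ is the average of $\nabla_vf_0$ up to $O(\eta/|v|)$. Over the region of integration, the two coefficients of $\mathcal X_i$ vary by $O(\eta)$ and $O(\eta|v|)$. Hence $|\mathcal Xf|\le\lambda'+C\eta$, with $C$ independent of $\eta$. Choose $\eta$ small.
\end{proof}

For an invertible matrix $A$, write $\R^d=E^+(A)\oplus E^-(A)$. Here $E^+(A)$ is the real spectral subspace of the eigenvalues of modulus $\sr(A)$, and $E^-(A)$ is that of the others.

\begin{lemma}[Invariant cone]\label{lem:cone}
Let $\sr(A)=e^\mu>1$ and $0<\eps<\mu$. There exist a norm $\|\cdot\|$, a closed cone $\mathcal C$ with $\mathcal C\cap E^-(A)=\{0\}$, and $\eta>0$ such that $|A'-A|\le\eta$ implies
\[
\|A'v\|\le e^{\mu+\eps}\|v\|\quad(v\in\R^d),\qquad A'v\in\mathcal C\ \text{ and }\ \|A'v\|\ge e^{\mu-\eps}\|v\|\quad(v\in\mathcal C).
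\]
If $v\notin E^-(A)$, then $A^kv$ lies in the interior of $\mathcal C$ for all large $k$.
\end{lemma}

\begin{proof}
For small $\eps'<\eps$, the real Jordan form provides norms on $E^\pm(A)$ with the following properties. On $E^+(A)$, the ratio $\|Av\|/\|v\|$ lies in $[e^{\mu-\eps'},e^{\mu+\eps'}]$. On $E^-(A)$, it is at most $e^{\mu-2\eps'}$. Put $\|v\|=\max\{\|v^+\|,\|v^-\|\}$ and $\mathcal C=\{\|v^-\|\le\|v^+\|\}$. The required inequalities hold for $A$ with a strict margin on the unit sphere, so they persist under small perturbations. Finally, $\|A^kv^-\|/\|A^kv^+\|\to0$ when $v^+\ne0$.
\end{proof}

The next lemma links expansion to the L\'evy area. It is the reason why Theorem~\ref{thm:main} needs no separate hypothesis of non-commutativity.

\begin{lemma}[A bracket is expanded]\label{lem:bracket}
Let $A$ be the matrix of an expanding loop at $x_0$. There exist $z\in\R^d$, indices $i<j$, and a control $u$ such that
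\[
\phi^u(z)=x_0,\qquad D\phi^u(z)[\sigma_i,\sigma_j](z)\notin E^-(A).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $E^+(A)$ along $E^-(A)$. Given a control $u$ and a $C^1$ vector field $V$, set
\[
F^u_V(s)=\Pi\,(D\phi^u_s(x_0))^{-1}V(\phi_s^u(x_0)).
\]
Differentiation gives
\begin{equation}\label{eq:pullback}
\frac{\mathrm d}{\mathrm ds}F^u_V(s)=\sum_iu^i_s\,F^u_{[\sigma_i,V]}(s).
\end{equation}
Suppose that the lemma fails. Reversing controls shows that $F^u_{[\sigma_i,\sigma_j]}=0$ for all $u,i,j$. By \eqref{eq:pullback}, $F^u_{\sigma_j}$ is then constant and equal to $\Pi\sigma_j(x_0)$. Evaluating at the end of the given loop yields $A^{-1}\Pi\sigma_j(x_0)=\Pi\sigma_j(x_0)$. Since $1$ is not an eigenvalue of $A$ on $E^+(A)$, we conclude that $F^u_{\sigma_j}=0$ for all $u$ and $j$.

In the elliptic case this already contradicts $\Pi\ne0$. In the smooth case, suppose that $F^u_V=0$ for all $u$. Extending a control by a constant basis vector and using \eqref{eq:pullback} gives $F^u_{[\sigma_i,V]}=0$ for all $u$ and $i$. By induction, $\Pi$ annihilates every iterated bracket at $x_0$, which contradicts Assumption~\ref{ass:reg}.
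\end{proof}

The neighbourhood in which a loop acts almost linearly depends on the loop. The next lemma provides one level $\delta_0$ that serves for all loops.

\begin{lemma}[Escape to a fixed distance]\label{lem:escape}
Let $\Lambda_\circ>0$. There is $\delta_0\in(0,1/10)$ with the following property. Let $A$ be the matrix of an expanding loop at $x_0$, and let $\mathcal C$ be a closed cone with $\mathcal C\cap E^-(A)=\{0\}$. Then for every sufficiently small nonzero $w\in\mathcal C$ there is a control $u$ with
\[
|\phi^u(x_0+w)-\phi^u(x_0)|>6\delta_0.
\]
\end{lemma}

\begin{proof}
Let $E_0$ be the intersection of the spaces $E^-(A)$ over all expanding loops at $x_0$. It is already the intersection for finitely many loops $u_1,\dots,u_q$, with matrices $A_l$. Take cones $\mathcal C_l$ and tolerances $\eta_l$ for these matrices from Lemma~\ref{lem:cone}. Put $F_l(w)=\phi^{u_l}(x_0+w)-\phi^{u_l}(x_0)$. Running $u_l$ a total of $k$ times turns the displacement $w$ into $F_l^k(w)$.

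Choose $\delta_0<1/10$ so that $|DF_l-A_l|\le\eta_l$ on $B(0,6\delta_0)$ for every $l$. In this ball, $F_l(w)=A'w$, where $A'$ is an average of $DF_l$. By Lemma~\ref{lem:cone}, the iterates of any $w\in\mathcal C_l\setminus\{0\}$ remain in $\mathcal C_l$ and grow geometrically until they leave the ball.

Now let $v$ be a unit vector in $\mathcal C$. Since $E_0\subset E^-(A)$, we have $v\notin E^-(A_l)$ for some $l$. Thus $A_l^kv$ is a nonzero interior point of $\mathcal C_l$ for some $k$. It follows that $F_l^k(sv')\in\mathcal C_l\setminus\{0\}$ for all $v'$ near $v$ and all small $s>0$. These displacements can therefore be driven out of the ball. Compactness of the unit vectors in $\mathcal C$ completes the proof.
\end{proof}

The following quantitative support estimate transfers these constructions to the stochastic flow. It is proved in Appendix~\ref{app:block}.

\begin{lemma}[Following a control in a short time]\label{lem:block}
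For $\ell_0,\eta,D>0$ there is $\Delta_0>0$ such that, for every control $u$ of length $\ell\le\ell_0$, every $x\in\R^d$, $t\ge0$ and $0<\Delta\le\Delta_0$,
\[
\PP\Bigl\{\sup_{B(x,D)}\bigl(|\Phi_{t,t+\Delta}-\phi^u|+|D\Phi_{t,t+\Delta}-D\phi^u|\bigr)\le\eta\Bigr\}\ge\frac14\exp\Bigl\{-\frac{\ell^2}{2\Delta}-\frac{2\ell}{\sqrt\Delta}\Bigr\}.
\]
\end{lemma}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ldp}}\label{sec:proofs}

As before, $r=\sqrt n\,\delta$.

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\lambda>\Lambda$ there is $r_*$ such that, whenever $\delta\le1$ and $r\ge r_*$,
\[
\PP\Bigl\{\sup_{t\le1}|U_t^n|\ge\delta\Bigr\}\le\exp\Bigl\{-\frac{(\log r)^2}{2\lambda^2}\Bigr\}.
\]
\end{proposition}

\begin{proof}
Fix $\Lambda<\lambda_1<\lambda_2<\lambda$, and take $f$ from Lemma~\ref{lem:norm} with $|\mathcal Xf|\le\lambda_1$. For $p\ge4$, put $V(x,v)=e^{pf(x,v)}$ and $V(x,0)=0$. Then $V$ is $C^2$ on $\R^{2d}$, and $(c|v|)^p\le V(x,v)\le(C|v|)^p$.

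Write $U=U^n$ and $\omega_t=|X^n_t-X^n_{\underline t}|$, so that $\|\omega_t\|_p\le C\sqrt{p/n}$. The drift and diffusion coefficients of $U$ are bounded by $C(|U_t|+\omega_t)$, and
\[
\bigl|\sigma_i(X_t)-\sigma_i(X^n_{\underline t})-D\sigma_i(X_t)U_t\bigr|\le C(|U_t|^2+\omega_t).
\]
Where $U_t\ne0$, put $y_t=\omega_t/|U_t|$. By It\^o's formula and Lemma~\ref{lem:norm}, the drift of $V(X_t,U_t)$ is at most
\begin{equation}\label{eq:drift}
V(X_t,U_t)\Bigl[Cp(1+y_t)^2+\frac{p^2}2\bigl(\lambda_1+C|U_t|+Cy_t\bigr)^2\Bigr].
\end{equation}
The drift vanishes where $U_t=0$.

Choose $\eps\in(0,1)$ with $\lambda_1+2C\eps\le\lambda_2$, and let $\vartheta$ be the first time at which $|U_t|=\eps\delta$. Before $\vartheta$, if $y_t\le\eps$, then \eqref{eq:drift} is at most $(Cp+p^2\lambda_2^2/2)V$. If $y_t>\eps$, then $|U_t|<\omega_t/\eps$, and \eqref{eq:drift} is at most
\[
C^pp^2|U_t|^{p-2}\omega_t^2\le(C'\omega_t)^p.
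\]
The stopped stochastic integral has a bounded integrand. Taking expectations and applying Gronwall's inequality, we obtain
\[
\E V(X_{1\wedge\vartheta},U_{1\wedge\vartheta})\le\bigl(C\sqrt{p/n}\bigr)^pe^{p^2\lambda_2^2/2}.
\]
Consequently $\PP\{\vartheta\le1\}\le(C\sqrt p/r)^pe^{p^2\lambda_2^2/2}$. For $p=\lambda_2^{-2}\log r$, the logarithm of this bound is
\[
-\frac{(\log r)^2}{2\lambda_2^2}+O(\log r\,\log\log r).
\]
Since $\lambda_2<\lambda$, the claim follows.
\end{proof}

\begin{theorem}[Lower bound for all methods]\label{thm:lower}
Let $\Lambda_\circ>0$, and let $\delta_0$ be as in Lemma~\ref{lem:escape}. For every $\lambda\in(0,\Lambda_\circ)$ there is $r_*$ such that, whenever $\delta\le\delta_0$ and $r\ge r_*$,
\[
\mathcal P_n(\delta)\ge\exp\Bigl\{-\frac{(\log r)^2}{2\lambda^2}\Bigr\}.
\]
\end{theorem}

We postpone the proof to Section~\ref{sec:lower} and first draw the consequences.

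\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Euler--Maruyama method uses $mn$ scalar measurements. Hence
\[
\mathcal P_{mn}(\delta)\le\PP\{|U_1^n|>\delta\}\le\PP\Bigl\{\sup_{t\le1}|U^n_t|>\delta\Bigr\},\qquad\mathcal P_n(\delta)\le\PP\{|U_1^{\lfloor n/m\rfloor}|>\delta\}.
\]
Changing $n$ by a bounded factor changes $\log r$ by $O(1)$. Thus Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower} give \eqref{eq:twosided}. If $\Lambda_\circ=0$, the lower bound is void and we take $\delta_0=1$. Proposition~\ref{prop:exponents}(i) gives \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
For $\lambda>0$, let $n=\lceil\delta^{-2}\exp\{2\lambda\sqrt{2\log(1/\alpha)}\}\rceil$. By \eqref{eq:sharp}, $\log\mathcal P_n(\delta)\sim(\lambda/\Lambda)^2\log\alpha$, uniformly in $\delta$. The same holds for the Euler--Maruyama method with $\lfloor n/m\rfloor$ steps. Since $\mathcal P_n(\delta)$ is nonincreasing in $n$, it suffices to take $\lambda$ on either side of $\Lambda$.
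\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
(i) For $0<a<1/2$, formula \eqref{eq:sharp} with $\delta=n^{a-1/2}$ gives
\[
\frac{\log\PP\{\Xi_n>a\}}{(\log n)^2}\to-\frac{a^2}{2\Lambda^2}.
\]
For $a>1/2$, boundedness of the coefficients gives $\PP\{\Xi_n>a\}\le C\exp(-cn^{2a-1})$. These estimates imply the upper bound for closed sets. They also give $\PP\{a<\Xi_n\le a'\}\sim\PP\{\Xi_n>a\}$ for $0<a<a'<1/2$. An open set containing a point of $[0,1/2]$ contains such intervals arbitrarily close to that point, which proves the lower bound.

(ii) A closed set that does not contain $0$ has positive distance from $0$, so the upper bound follows from Proposition~\ref{prop:upper}. The probability of an open set containing $0$ tends to one. It remains to prove, for every nonempty open set $O$, that
\begin{equation}\label{eq:open}
\liminf_{n\to\infty}\frac{\log\PP\{U_1^n\in O\}}{(\log n)^2}\ge-\frac1{8\Lambda^2}.
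\end{equation}

\noindent\textit{Step 1. We separate $X$ and $X^n$ before a time $T<1$.}
Brownian scaling of $[0,T]$ to $[0,1]$ replaces $(\sigma,b,\Lambda)$ by $(\sqrt T\sigma,Tb,\sqrt T\Lambda)$. The variable $X_T^n$ uses at most $mn$ measurements of $W$ on $[0,T]$. Theorem~\ref{thm:lower} therefore gives, for a sufficiently small fixed $\delta$,
\[
\PP\{|U_T^n|>2\delta\}\ge\exp\Bigl\{-(1+o(1))\frac{(\log n)^2}{8\Lambda^2T}\Bigr\}.
\]
We also require $B(0,2\delta)\cap\LL_0=\{0\}$. Let $\vartheta$ be the first grid time at which $|U^n|>\delta$. With probability at least $1-Cne^{-cn}$, the process $U^n$ moves by at most $\delta$ within every grid interval. Hence the same lower bound holds for
\[
\PP\{\vartheta\le T,\ \delta\le|U^n_\vartheta|\le2\delta\}.
\]

\noindent\textit{Step 2. We steer the error into $O$.}
Let $O'$ be an open ball with closure in $O$, and set
\[
g(s,x,y)=\PP\{\Phi_{0,s}(x)-\Phi_{0,s}(y)\in O'\}.
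\]
Fix $s>0$ and $x-y\notin\LL_0$. The flow is injective and commutes with $\LL_0$, so the pair $(\Phi_{0,t}(x),\Phi_{0,t}(y))$ never has its difference in $\LL_0$. With probability at least $1/2$, it stays during $[0,s]$ in a fixed compact set of such pairs. By hypothesis and compactness, finitely many controls suffice to steer the difference of every pair in this set into a fixed compact subset of $O'$. Applying Lemma~\ref{lem:block} on a short final interval $[s-\Delta,s]$ shows that $g(s,x,y)>0$.

The function $g$ is lower semicontinuous, by continuity of the flow and Fatou's lemma. It is also invariant under simultaneous translation of $x$ and $y$ by $\LL_0$. Hence it has a positive infimum over $1-T\le s\le1$ and $\delta\le|x-y|\le2\delta$.

The Euler--Maruyama method started at $y$ differs from $\Phi_{0,s}(y)$ by $O(n^{-1/2})$ in $L^2$, uniformly in $y$ and $s\le1$. By the Markov property at $\vartheta$, the conditional probability of $\{U^n_1\in O\}$, given the event in Step~1, is bounded below for large $n$. Letting $T\uparrow1$ proves \eqref{eq:open}.
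\end{proof}

\section{The lower bound for adaptive methods}\label{sec:lower}

Throughout this section $\Lambda_\circ>0$, and $\delta_0$ is given by Lemma~\ref{lem:escape}. Section~\ref{sec:amp} shows that the flow amplifies a small displacement along a bracket at nearly optimal cost. Section~\ref{sec:hide} creates such a displacement without changing the observations of a given method. Section~\ref{sec:end} combines the two results.

\subsection{Amplification of a ball of displacements}\label{sec:amp}

\begin{proposition}\label{prop:amp}
Let $0<\lambda<\Lambda_\circ$ and $\beta>0$. There exist a point $z$, a bracket $a=[\sigma_i,\sigma_j]$ with $i<j$, and constants $\kappa,R_*>0$ and $t_*\in(0,1/2)$ with the following property. Suppose that
\[
0\le t\le t_*,\quad|x-z|\le\kappa,\quad|v-a(z)|\le\kappa,\quad0<\delta\le\delta_0,\quad R\ge R_*,
\]
and put $\rho=\delta e^{-R}$. Then
\begin{equation}\label{eq:amp}
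\PP\Bigl\{|\Phi_{t,1}(x+\rho v')-\Phi_{t,1}(x)|>2\delta\ \text{ for all }v'\in B(v,e^{-\beta R})\Bigr\}\ge\exp\Bigl\{-\frac{R^2}{2\lambda^2}\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We divide $[t,1]$ into time intervals, called blocks, and write $\Phi$ for the flow map of the block under discussion.

\medskip\noindent\textit{Step 1. We define four kinds of good blocks.}

\emph{Idle blocks.} Apply Lemma~\ref{lem:block} to the control of length zero. There is $\Delta_1>0$ such that, for every starting point $y$ and every duration at most $\Delta_1$,
\begin{equation}\label{eq:idle}
|D\Phi-I|\le\tfrac14\quad\text{on }B(y,1)
\end{equation}
with probability at least $1/4$.

\emph{Loop blocks.} Choose a loop $u$ at $x_0$, with length $\ell$ and matrix $A$, such that $\mu:=\log\sr(A)>\lambda\ell$. Fix $\eps\in(0,\mu)$ so small that
\begin{equation}\label{eq:eps}
\frac{\ell+\eps}{\mu-\eps}<\frac1\lambda,\qquad\frac{2\eps}{\mu-\eps}<\min\{\beta,\Delta_1\}.
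\end{equation}
Take $\|\cdot\|$, $\mathcal C$ and $\eta$ from Lemma~\ref{lem:cone}. Choose $\delta_1\in(0,\delta_0)$ so that $|D\phi^u-A|\le\eta/4$ on $B(x_0,2\delta_1)$, and so that Lemma~\ref{lem:escape} applies to all nonzero $w\in\mathcal C$ with $|w|\le\delta_1$. Set
\[
\delta_2=\frac{\delta_1}{8(|A|+\eta)},\qquad\mathcal N=B(x_0,\kappa_1)+\LL,
\]
where $\kappa_1>0$ is small.

Starting from $y\in\mathcal N$, use a short control to reach $x_0+\LL$ and then run $u$. For small $\kappa_1$, the combined control has length at most $\ell+\eps$, and the derivative of its flow is within $\eta/2$ of $A$ on $B(y,\delta_1)$. By Lemma~\ref{lem:block}, for a block of small duration $\Delta$, the event
\begin{equation}\label{eq:loop}
\Phi(y)\in\mathcal N,\qquad|D\Phi-A|\le\eta\quad\text{on }B(y,\delta_1)
\end{equation}
has probability at least
\[
q_\Delta=\frac14\exp\Bigl\{-\frac{(\ell+\eps)^2}{2\Delta}-\frac{2(\ell+\eps)}{\sqrt\Delta}\Bigr\}.
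\]

\emph{Escape blocks.} The set $\mathcal K=\{w\in\mathcal C:4\delta_2\le|w|\le\delta_1\}$ is compact. By Lemma~\ref{lem:escape} and continuity, finitely many controls suffice to separate all pairs $(x_0,x_0+w)$, $w\in\mathcal K$, by more than $6\delta_0$. If $\kappa_1$ is small enough, they also suffice for all pairs $(y,y+w)$ with $y\in\mathcal N$. Stop the control when the distance equals $6\delta_0$. By Lemma~\ref{lem:block}, for $y\in\mathcal N$, $w\in\mathcal K$ and small $\Delta$, the event
\begin{equation}\label{eq:esc}
4\delta_0\le|\Phi(y+w)-\Phi(y)|\le8\delta_0,\qquad|D\Phi|\le C\quad\text{on }B(y,\delta_1)
\end{equation}
has probability at least $e^{-C/\Delta}$.

\emph{The entry block.} Take $z$, $a=[\sigma_i,\sigma_j]$ and a control from Lemma~\ref{lem:bracket}, and append sufficiently many copies of $u$. By Lemma~\ref{lem:cone}, the resulting control steers $z$ into $x_0+\LL$, and its derivative $A_0$ at $z$ maps $a(z)$ to a nonzero interior point of $\mathcal C$. Choose $\eta_0$ and $\kappa$ so small that $A'v$ lies in a fixed compact subset of $\mathcal C\setminus\{0\}$ whenever $|A'-A_0|\le\eta_0$ and $|v-a(z)|\le\kappa$. After decreasing $\kappa$, Lemma~\ref{lem:block} shows that, for $|x-z|\le\kappa$ and small $\Delta$, the event
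\begin{equation}\label{eq:entry}
\Phi(x)\in\mathcal N,\qquad|D\Phi-A_0|\le\eta_0\quad\text{on }B(x,\kappa)
\end{equation}
has probability at least $e^{-C/\Delta}$.

Each of the four events is jointly measurable in its starting data and the flow map. The controls serve only to estimate the probabilities, so no measurable choice of controls is needed.

\medskip\noindent\textit{Step 2. A sequence of good blocks separates the trajectories.}
Put
\[
\delta'=\min\{\delta,\delta_2\},\qquad k_*=\Bigl\lceil\frac{R+C_0}{\mu-\eps}\Bigr\rceil,\qquad\Delta=\frac{1-t}{k_*+3},
\]
where $C_0$ is a large constant. Note that $\log(\delta'/\rho)=R+O(1)$. All blocks except the last have duration $\Delta$. Suppose in this step that all blocks are good and that $R$ is large.

Begin with an entry block and continue with loop blocks. After the entry block and $k$ loop blocks, denote the images of $x$, $x+\rho v$ and $x+\rho v'$ by $y_k$, $y_k+w_k$ and $y_k+w_k'$. By \eqref{eq:entry} and the mean value formula,
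\[
w_0\in\mathcal C,\qquad c\rho\le|w_0|\le C\rho,\qquad|w_0'-w_0|\le C\rho e^{-\beta R}.
\]
Stop the loop blocks at the first index $\nu$ with $|w_\nu|\ge4\delta'$. This index does not depend on $v'$.

For $k<\nu$, \eqref{eq:loop} gives $w_{k+1}=A'w_k$ for some $A'$ with $|A'-A|\le\eta$. Hence, for $k\le\nu$,
\[
y_k\in\mathcal N,\qquad w_k\in\mathcal C,\qquad|w_k|\le\frac{\delta_1}2,\qquad e^{(\mu-\eps)k}\le\frac{\|w_k\|}{\|w_0\|}\le e^{(\mu+\eps)k}.
\]
If $C_0$ is large enough, it follows that
\begin{equation}\label{eq:nu}
\frac{R-C}{\mu+\eps}\le\nu\le k_*.
\end{equation}
As long as $|w_k'|\le\delta_1$, the same argument gives $\|w'_{k+1}-w_{k+1}\|\le e^{\mu+\eps}\|w_k'-w_k\|$. Therefore
\begin{equation}\label{eq:shadow}
|w_k'-w_k|\le Ce^{2\eps k_*-\beta R}|w_k|.
\end{equation}
By \eqref{eq:eps}, the factor on the right tends to zero as $R\to\infty$. Induction then shows that $|w'_k|\le\delta_1$ and that \eqref{eq:shadow} holds for all $k\le\nu$, simultaneously for all $v'\in B(v,e^{-\beta R})$.

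If $\delta>\delta_2$, then $w_\nu\in\mathcal K$, and we add one escape block for the pair $(y_\nu,y_\nu+w_\nu)$. Otherwise we add none. In both cases, \eqref{eq:esc} and \eqref{eq:shadow} show that the current displacements $w,w'$ satisfy
\[
4\delta\le|w|\le8\delta_0,\qquad|w'-w|\le\tfrac14|w|.
\]
Thus $3\delta\le|w'|\le1$. By \eqref{eq:nu} and \eqref{eq:eps}, the remaining time is positive and at most
\[
1-\frac{\nu}{k_*+3}\le\frac{2\eps}{\mu+\eps}+o(1)<\Delta_1.
\]
We fill it with one idle block. By \eqref{eq:idle}, the final displacement has length at least $\frac34\cdot3\delta>2\delta$.

\medskip\noindent\textit{Step 3. We estimate the probability.}
The type, duration and starting data of each block are determined by the earlier blocks. Its Brownian increments are independent of them. Since there are at most $k_*$ loop blocks, successive conditioning shows that all blocks are good with probability at least
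\[
\frac14e^{-2C/\Delta}q_\Delta^{k_*}\ge\exp\Bigl\{-\frac{(\ell+\eps)^2R^2}{2(1-t)(\mu-\eps)^2}-CR^{3/2}\Bigr\}.
\]
By \eqref{eq:eps}, this is at least $\exp\{-R^2/(2\lambda^2)\}$ if $t_*$ is small and $R_*$ is large.
\end{proof}

\subsection{A displacement that the method cannot observe}\label{sec:hide}

Let $[t_1,t_2]\subset[0,1]$ have length $\tau$, and divide it into $N$ cells of length $h=\tau/N$. Write $\hat s$ for the left endpoint of the cell containing $s$. Let $Y$ be the Euler--Maruyama approximation on these cells, started from $Y_{t_1}=X_{t_1}$. Define $Z$ and $\mathcal R$ by
\begin{equation}\label{eq:expand}
X_{t_2}=Y_{t_2}+Z+\mathcal R,\qquad Z=\sum_{k,l=1}^m(D\sigma_l\,\sigma_k)(X_{t_1})\int_{t_1}^{t_2}(W^k_s-W^k_{\hat s})\dd W^l_s.
\end{equation}
The following estimate is proved in Appendix~\ref{app:expand}.

\begin{lemma}\label{lem:remainder}
For $2\le p\le1/\tau$, we have $\|\mathcal R\|_p\le Cp^{3/2}\tau^{3/2}N^{-1/2}$.
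\end{lemma}

Fix $i<j$, $\gamma\in(0,1/8)$ and $t_1\in(0,1/2)$, and write $a=[\sigma_i,\sigma_j]$. For $\delta\le1$ and large $r=\sqrt n\,\delta$, we choose
\begin{equation}\label{eq:param}
\tau=r^{-4\gamma},\qquad t_2=t_1+\tau,\qquad N=\lceil(n+d)r^{4\gamma}\rceil,\qquad\rho=\frac{\tau}{4\pi\sqrt N}.
\end{equation}
In particular $N\ge n\ge r^2$.

\begin{proposition}\label{prop:hide}
Fix $s>1$, and let $r$ exceed a constant that does not depend on $n$, $\delta$ or the method. For every method $\widehat X\in\mathcal A_n$ without a random seed, there is a random path $W'$, measurable with respect to $W$, with the following properties.
\begin{enumerate}
\item[(a)] $W'=W$ outside $(t_1,t_2)$, and $\widehat X(W')=\widehat X(W)$.
\item[(b)] $\PP\{W'\in F\}\le C_s\PP\{W\in F\}^{1-1/s}$ for every Borel set $F$ of paths.
\item[(c)] Let $X'$ be the solution map of \eqref{eq:sde} evaluated at $W'$, which is well defined by (b). Then
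\[
\PP\bigl\{|X'_{t_2}-X_{t_2}-\rho\,a(X_{t_1})|>\rho r^{-\gamma}\bigr\}\le\exp\bigl\{-\tfrac13(\log r)^3\bigr\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\textit{Step 1. We isolate one circular mode in each cell.}
Let $s_k$ be the left endpoint of the $k$th cell, and let $e_i,e_j$ be standard basis vectors of $\R^m$. Define a path $g_k$ that vanishes outside this cell and satisfies
\[
\dot g_k(t)=h^{-1/2}\Bigl(e_i\cos\frac{2\pi(t-s_k)}h+e_j\sin\frac{2\pi(t-s_k)}h\Bigr)
\]
inside it. The functions $\dot g_k$ are orthonormal in $L^2$. Put
\[
\xi_k=\int_0^1\dot g_k\cdot\mathrm dW,\qquad W^\perp=W-\sum_{k=1}^N\xi_kg_k.
\]
Then $\xi$ is a standard Gaussian vector in $\R^N$, independent of $W^\perp$. The paths $W$ and $W^\perp$ agree outside $(t_1,t_2)$ and at all cell endpoints. In particular, $X_{t_1}$ and $Y_{t_2}$ are functions of $W^\perp$.

Direct integration gives
\[
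\int g_k^i\dd g_k^j=-\int g_k^j\dd g_k^i=\frac h{4\pi},\qquad\int g_k^i\dd g_k^i=\int g_k^j\dd g_k^j=0.
\]
Insert $W=W^\perp+\sum_k\xi_kg_k$ into Riemann sums for the integrals in \eqref{eq:expand}. The terms involving some $g_k$ converge to Riemann--Stieltjes integrals. The remaining terms depend only on $W^\perp$ and converge in probability. Hence, almost surely,
\begin{equation}\label{eq:quad}
Z=\frac h{4\pi}|\xi|^2a(X_{t_1})+G\xi+Z_0,
\end{equation}
where $G\in\R^{d\times N}$ and $Z_0\in\R^d$ are measurable functions of $W^\perp$.

\medskip\noindent\textit{Step 2. We dilate the unobserved directions.}
Let $c_1,\dots,c_d\in\R^N$ be the rows of $G$. The $k$th observation of the method is
\[
L_k(W)=L_k(W^\perp)+c_{d+k}\cdot\xi,\qquad c_{d+k}=(L_k(g_l))_{l=1}^N.
\]
We construct an orthonormal basis $v_1,\dots,v_N$ recursively. For $k\le n+d$, let $v_k$ be the normalized component of $c_k$ orthogonal to $v_1,\dots,v_{k-1}$. If that component vanishes, or if $k>n+d$, use in place of $c_k$ the first standard basis vector outside their span. Set $\zeta_k=v_k\cdot\xi$. Split $\zeta=(\zeta',\zeta'')$ into its first $n+d$ coordinates and its last $N'=N-n-d$ coordinates.

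By induction, $v_k$ is a measurable function of $W^\perp,\zeta_1,\dots,\zeta_{k-1}$. Given these variables, the projection of $\xi$ onto the orthogonal complement of $v_1,\dots,v_{k-1}$ is standard Gaussian. Thus $\zeta$ is standard Gaussian and independent of $W^\perp$. The whole basis is a function of $(W^\perp,\zeta')$, and $\xi=\sum_k\zeta_kv_k$. We can therefore write $W=\Psi(W^\perp,\zeta',\zeta'')$ with $\Psi$ measurable. Define
\[
W'=\Psi\bigl(W^\perp,\zeta',\sqrt{1+\theta}\,\zeta''\bigr),\qquad\theta=N^{-1/2}.
\]
Then $W'=W^\perp+\sum_k\widetilde\xi_kg_k$, where
\begin{equation}\label{eq:dilate}
\widetilde\xi-\xi\perp c_1,\dots,c_{n+d},\qquad|\widetilde\xi|^2-|\xi|^2=\theta|\zeta''|^2.
\end{equation}
By induction on $k$, the method chooses the same $L_k$ and observes the same value for $W'$ as for $W$. This proves (a).

The law of $\sqrt{1+\theta}\,\zeta''$ has density
\[
\mathcal D(y)=(1+\theta)^{-N'/2}\exp\Bigl\{\frac{\theta|y|^2}{2(1+\theta)}\Bigr\}
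\]
with respect to that of $\zeta''$. For $(s-1)\theta<1$,
\[
\E\mathcal D(\zeta'')^s=\bigl[(1+\theta)^{s-1}(1-(s-1)\theta)\bigr]^{-N'/2}.
\]
The bracket is $1+O(\theta^2)$ and $N'\theta^2\le1$, so this moment is bounded for large $N$. Since $\PP\{W'\in F\}=\E[\mathcal D(\zeta'')\mathbf 1_F(W)]$, H\"older's inequality proves (b).

\medskip\noindent\textit{Step 3. We compute the displacement.}
By (b), the almost sure identities \eqref{eq:expand} and \eqref{eq:quad} also hold when evaluated at $W'$. Together with \eqref{eq:dilate} and $h\theta/(4\pi)=\rho/N$, they give
\begin{equation}\label{eq:disp}
X'_{t_2}-X_{t_2}=\rho\,\frac{|\zeta''|^2}N\,a(X_{t_1})+\mathcal R(W')-\mathcal R(W).
\end{equation}
The chi-square tail bound gives
\[
\PP\bigl\{\bigl||\zeta''|^2-N'\bigr|>N^{3/4}\bigr\}\le2e^{-c\sqrt N}\le2e^{-cr}.
\]
Outside this event, $\bigl||\zeta''|^2/N-1\bigr|\le r^{-4\gamma}+r^{-1/2}$.

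Next take $p=(\log r)^3$, so that $p\tau\le1$ for large $r$. Lemma~\ref{lem:remainder} and Markov's inequality yield
\[
\PP\{|\mathcal R(W)|>Cp^{3/2}r^{-2\gamma}\rho\}\le e^{-p}.
\]
By (b) with exponent $2$, the corresponding probability for $W'$ is at most $C_2e^{-p/2}$. The field $a$ is bounded, and $r^{-4\gamma}+r^{-1/2}+p^{3/2}r^{-2\gamma}=o(r^{-\gamma})$. Thus \eqref{eq:disp} proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:end}

\begin{proof}
Conditioning on the random seed reduces the claim to methods without a seed. Given $\lambda<\Lambda_\circ$, choose $\lambda_1\in(\lambda,\Lambda_\circ)$, $\gamma\in(0,1/8)$ and $s>1$ such that
\begin{equation}\label{eq:margin}
\frac s{s-1}\,\frac{(1+6\gamma)^2}{\lambda_1^2}<\frac1{\lambda^2}.
\end{equation}
Apply Proposition~\ref{prop:amp} with $\lambda_1$ and $\beta=\gamma/2$ to obtain $z$, $a$, $\kappa$ and $t_*$. Choose $\kappa'\in(0,\kappa/2)$ so that $|a-a(z)|\le\kappa$ on $B(z,\kappa')$. Since $x_0$ can be steered to $z$, Lemma~\ref{lem:block} provides a fixed $t_1\in(0,t_*)$ with $\PP\{|X_{t_1}-z|\le\kappa'\}>0$.

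Use the parameters \eqref{eq:param}. For large $r$ we have $t_2\le t_*$, and the event
\[
E=\{|X_{t_1}-z|\le\kappa',\ |X_{t_2}-z|\le\kappa\}
\]
has probability at least a constant $c>0$. Moreover,
\[
R:=\log(\delta/\rho)=(1+6\gamma)\log r+O(1),
\]
so that $e^{-\beta R}\ge r^{-\gamma}$ for large $r$.

The map $\Phi_{t_2,1}$ is independent of $(X_{t_1},X_{t_2})$. On $E$, we may therefore apply \eqref{eq:amp} conditionally, with $t=t_2$, $x=X_{t_2}$ and $v=a(X_{t_1})$. With probability at least $c\exp\{-R^2/(2\lambda_1^2)\}$,
\begin{equation}\label{eq:all}
|\Phi_{t_2,1}(X_{t_2}+\rho v')-X_1|>2\delta\qquad\text{for all }v'\in B(a(X_{t_1}),r^{-\gamma}).
\end{equation}
This event does not involve the method.

Now fix $\widehat X\in\mathcal A_n$, and take $W'$ from Proposition~\ref{prop:hide}. By (a), the paths $W$ and $W'$ have the same increments after $t_2$. By (b), the flow identity holds almost surely at $W'$ as well. Hence $X_1'=\Phi_{t_2,1}(X'_{t_2})$, with the same map $\Phi_{t_2,1}$ as in \eqref{eq:all}. Outside the exceptional event in (c), we may take $v'=(X'_{t_2}-X_{t_2})/\rho$ in \eqref{eq:all}. For large $r$ this gives
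\begin{equation}\label{eq:sep}
\PP\{|X_1'-X_1|>2\delta\}\ge ce^{-R^2/(2\lambda_1^2)}-e^{-(\log r)^3/3}\ge\frac c2e^{-R^2/(2\lambda_1^2)}.
\end{equation}

Let $F$ be the set of paths on which $|X_1-\widehat X|>\delta$. The method has the same output on $W$ and $W'$. On the event in \eqref{eq:sep}, at least one of these two paths therefore belongs to $F$. By (b),
\[
\frac c2e^{-R^2/(2\lambda_1^2)}\le\PP\{W\in F\}+\PP\{W'\in F\}\le(1+C_s)\PP\{W\in F\}^{1-1/s}.
\]
In view of \eqref{eq:margin}, we conclude that $\PP\{W\in F\}\ge\exp\{-(\log r)^2/(2\lambda^2)\}$ for $r\ge r_*$. The threshold $r_*$ does not depend on $n$, $\delta$ or the method.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

We may take $t=0$ and $\Delta\le1$. Let $g$ be the path on $[0,\Delta]$ with $g_0=0$ and $\dot g_s=(\ell/\Delta)u_{\ell s/\Delta}$. Its Cameron--Martin norm $H$ satisfies $H\le\ell/\sqrt\Delta$. Let $Q$ be the Cameron--Martin shift of $\PP$ under which $\widetilde W=W-g$ is a Brownian motion.

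Under $Q$, the process $Y_s(y)=\Phi_{0,s\Delta}(y)$, $0\le s\le1$, solves
\[
\dd Y_s=\ell\,\sigma(Y_s)u_{\ell s}\dd s+\Delta\,b(Y_s)\dd s+\sqrt\Delta\,\sigma(Y_s)\dd\overline W_s,\qquad Y_0=y,
\]
where $\overline W_s=\Delta^{-1/2}\widetilde W_{s\Delta}$. Dropping the last two terms gives the equation for $\phi^u_{\ell s}(y)$.

Differentiate both equations once and twice in $y$. The equation for $DY$ is linear with bounded coefficients. The equation for $D^2Y$ is linear with bounded coefficients and has a forcing term quadratic in $DY$. The Burkholder--Davis--Gundy and Gronwall inequalities therefore bound all moments of $DY$ and $D^2Y$, uniformly in $y$, $u$ and $\Delta$.

The coefficients and their first two derivatives are Lipschitz. Applying the same inequalities successively to the three differences yields, for a fixed $q>\max\{d,2\}$,
\[
\sup_y\sum_{k=0}^2\E_Q|D^kY_1(y)-D^k\phi^u(y)|^q\le C\Delta^{q/2},
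\]
where $C$ depends only on $q$, $\ell_0$ and the coefficients. Integrate over $B(x,D)$ and use the Sobolev embedding $W^{2,q}\subset C^1$ on this ball. Markov's inequality then shows that the event $E$ in the lemma satisfies $Q(E)\ge1/2$ for $\Delta\le\Delta_0$, uniformly in $x$ and $u$.

Finally,
\[
\frac{\mathrm d\PP}{\mathrm dQ}=\exp\Bigl\{-\int_0^\Delta\dot g\cdot\mathrm d\widetilde W-\frac{H^2}2\Bigr\}.
\]
By Chebyshev's inequality, the stochastic integral exceeds $2H$ with $Q$-probability at most $1/4$. Hence $\PP(E)\ge\frac14\exp\{-H^2/2-2H\}$. \qed

\section{Proof of Lemma~\ref{lem:remainder}}\label{app:expand}

We use the Burkholder--Davis--Gundy inequality with its constant of order $\sqrt p$ \cite{CK}. Combined with Minkowski's inequality, it gives
\begin{equation}\label{eq:bdg}
\Bigl\|\int H_s\dd W_s\Bigr\|_p\le C\sqrt p\,\Bigl(\int\|H_s\|_p^2\dd s\Bigr)^{1/2},\qquad p\ge2.
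\end{equation}
Interpolate $Y$ as in \eqref{eq:em}. Since the coefficients are bounded, for $t_1\le s\le t_2$,
\[
\|Y_s-Y_{\hat s}\|_{2p}+\|W_s-W_{\hat s}\|_{2p}\le C\sqrt{ph},\qquad\|Y_s-X_{t_1}\|_{2p}\le C\sqrt{p\tau}.
\]
The Lipschitz property and \eqref{eq:bdg} give
\[
\|X_s-Y_s\|_p^2\le Cp\int_{t_1}^s\bigl(\|X_t-Y_t\|_p^2+ph\bigr)\dd t.
\]
As $p\tau\le1$, Gronwall's inequality yields $\|X_s-Y_s\|_p\le Cp\sqrt{\tau h}$.

By \eqref{eq:expand},
\[
\mathcal R=\sum_{l=1}^m\int_{t_1}^{t_2}H^l_s\dd W^l_s+\int_{t_1}^{t_2}\bigl(b(X_s)-b(Y_{\hat s})\bigr)\dd s,
\]
where $H^l_s=\sigma_l(X_s)-\sigma_l(Y_{\hat s})-(D\sigma_l\,\sigma)(X_{t_1})(W_s-W_{\hat s})$. Taylor's formula at $Y_{\hat s}$ gives
\[
|H^l_s|\le C\bigl(|X_s-Y_s|+|Y_s-Y_{\hat s}|^2+h+|Y_{\hat s}-X_{t_1}|\,|W_s-W_{\hat s}|\bigr).
\]
Since $h\le\tau$, it follows that $\|H_s^l\|_p\le Cp\sqrt{\tau h}$. By \eqref{eq:bdg}, the stochastic integrals have $L^p$ norm at most $Cp^{3/2}\tau\sqrt h$. The drift integral has norm at most $Cp\tau\sqrt h$. Substituting $h=\tau/N$ proves the lemma. \qed

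\begin{thebibliography}{99}
\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.
\bibitem{AOP} L.~Arnold, E.~Oeljeklaus and E.~Pardoux, Almost sure and moment stability for linear It\^o equations, in \emph{Lyapunov Exponents}, Lecture Notes in Math.\ 1186, Springer, 1986, 129--159.
\bibitem{BS} P.~H.~Baxendale and D.~W.~Stroock, Large deviations and stochastic flows of diffeomorphisms, \emph{Probab.\ Theory Related Fields} 80 (1988), 169--215.
\bibitem{BW} M.~A.~Berger and Y.~Wang, Bounded semigroups of matrices, \emph{Linear Algebra Appl.} 166 (1992), 21--27.
\bibitem{CK} E.~Carlen and P.~Kr\'ee, $L^p$ estimates on iterated stochastic integrals, \emph{Ann.\ Probab.} 19 (1991), 354--368.
\bibitem{CCH} C.~Chen, X.~Chen and J.~Hong, Almost sure asymptotics of numerical errors for SDEs with additive noise, arXiv:2611.16457.
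\bibitem{CC} J.~M.~C.~Clark and R.~J.~Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform.\ Sci.\ 25, Springer, 1980, 162--171.
\bibitem{Clement} E.~Cl\'ement, Pseudo-moderate deviations in the Euler method for real diffusion processes, \emph{Stochastics Stochastics Rep.} 72 (2002).
\bibitem{Dickinson} A.~S.~Dickinson, Optimal approximation of the second iterated integral of Brownian motion, \emph{Stoch.\ Anal.\ Appl.} 25 (2007), 1109--1128.
\bibitem{JP} J.~Jacod and P.~Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, \emph{Ann.\ Probab.} 26 (1998), 267--307.
\bibitem{JMY} A.~Jentzen, T.~M\"uller-Gronbach and L.~Yaroslavtseva, On stochastic differential equations with arbitrary slow convergence rates for strong approximation, arXiv:1506.02828.
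\bibitem{Jin} D.~Jin, Large deviation principle of error of Euler--Maruyama method for stochastic differential equations, arXiv:2611.32764.
\bibitem{JK} B.~Jourdain and A.~Kebaier, Non-asymptotic error bounds for the multilevel Monte Carlo Euler method applied to SDEs with constant diffusion coefficient, arXiv:1708.07064.
\bibitem{Kunita} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{KP} T.~G.~Kurtz and P.~Protter, Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs, in \emph{Stochastic Analysis}, Academic Press, 1991, 331--346.
\bibitem{MG} T.~M\"uller-Gronbach, Optimal pointwise approximation of SDEs based on Brownian motion at discrete points, \emph{Ann.\ Appl.\ Probab.} 14 (2004), 1605--1642.
\bibitem{MGY} T.~M\"uller-Gronbach and L.~Yaroslavtseva, On the complexity of strong approximation of stochastic differential equations with a non-Lipschitz drift coefficient, arXiv:2403.00637.
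\bibitem{RS} G.-C.~Rota and G.~Strang, A note on the joint spectral radius, \emph{Indag.\ Math.} 22 (1960), 379--381.
\end{thebibliography}
\end{document}
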